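# Which eight-vertex triangulations fold into flat tori?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The torus has seven triangulations with eight vertices. Doyle, Lander, Schwartz and Trettel proved that one of them is universal: every flat torus has a piecewise linear isometric embedding in $\mathbb R^3$ with that triangulation. We prove that a second one is universal, that five of them realize every flat torus off a single ray of moduli space, and that the other two realize none. These proofs use no computer. We also give an eight-vertex embedding of the square torus in closed form.

## 1. Introduction

A *paper torus* is a polyhedral torus embedded in $\mathbb R^3$ with cone angle $2\pi$ at every vertex. A simplicial triangulation $T$ *realizes* a flat torus if some paper torus with triangulation $T$ is isometric to it. It is *universal* if it realizes every flat torus.

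Up to scaling and isometry, a flat torus is $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $|\tau|\ge1$ and $0\le\operatorname{Re}\tau\le\frac12$. Following [DLST], call it *sharp rhombic* if $\operatorname{Re}\tau=\frac12$. Equivalently, its lattice is generated by two vectors of equal length at an angle at most $\pi/3$.

There are exactly seven eight-vertex triangulations of the torus [HLZ, SL]. Each uses 24 of the 28 pairs of vertices. We exhibit below seven triangulations whose graphs of missing edges are pairwise non-isomorphic, so this graph determines the type.

| type | graph of missing edges | vertex degrees |
|---|---|---|
| $T_1$ | four disjoint edges | 66666666 |
| $T_2$ | a path of length 3 and a disjoint edge | 55666677 |
| $T_3$ | two disjoint paths of length 2 | 55666677 |
| $T_4$ | $K_{1,3}$ and a disjoint edge | 46666677 |
| $T_5$ | a triangle and a disjoint edge | 55566777 |
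| $T_6$ | a triangle with a pendant edge | 45567777 |
| $T_7$ | $K_{1,4}$ | 36666777 |

**Previous results.** Burago and Zalgaller [BZ] realized every flat torus as a paper torus. Lazarus and Tallerie [LT] found a universal triangulation with 1217 vertices. Schwartz [S] proved that the minimum number of vertices of a paper torus is eight. For eight vertices the following is known.

- Doyle and Schwartz [DS] showed that $T_1$ realizes every torus that is neither rectangular nor sharp rhombic.
- Lander [L] showed that $T_1$ realizes the square torus and all tori near it, and that $T_4$ does the same for the hexagonal torus. He observed that $T_7$ carries no paper torus. He also reported that five types realize the square torus numerically, and suspected that $T_6$ carries no paper torus.
- Doyle, Lander, Schwartz and Trettel [DLST] proved, with computer algebra, that $T_4$ is universal. This is the strongest previous result.

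Lander asks for a square or hexagonal eight-vertex paper torus with exact coordinates. According to [DLST, §2.1], no eight-vertex paper torus of any shape is known in closed form.

**Theorem A.**

1. *Both $T_3$ and $T_4$ are universal.*
2. *Each of $T_1,\dots,T_5$ realizes every flat torus that is not sharp rhombic.*
3. *Neither $T_6$ nor $T_7$ carries a paper torus.*

Thus exactly five eight-vertex triangulations carry paper tori. For every flat torus that is not sharp rhombic, these five are precisely the vertex-minimal triangulations that realize it.

**Theorem B.** *The square torus is realized on $T_5$ by the explicit configuration of Section 6, whose coordinates are obtained from rational numbers by arithmetic and five square roots.*

To my knowledge, the new statements are everything concerning $T_2,T_3,T_5,T_6$, the realization of all rectangular tori on $T_1$, and Theorem B. For $T_4$ we obtain a short computer-free proof of the theorem of [DLST]. We do not determine which sharp rhombic tori are realized by $T_1$, $T_2$ and $T_5$.

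The strategy of folding a torus into the plane and then inflating it comes from [DS, L, DLST]. Our two folding patterns are those of Lander's two examples, in which he noticed concyclic vertices. The second pattern is also parametrized, differently, in [DLST]. We replace the Jacobian computations of those papers by a maximum principle, and their intersection tests by short sequences of flips.

## 2. Three tools

### Folding patterns

A *folding pattern* is a list of convex polygons in $\mathbb C$ with labelled vertices. Each polygon is written counterclockwise and declared positive or negative, and every directed side occurs in exactly one positive and one negative polygon. These directed sides are the *creases*.

Gluing along the creases gives a closed surface, oriented by reversing the orientation of the negative polygons. In both of our patterns the polygons at each label form a single cycle and the Euler characteristic is zero, so the surface is a torus.

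**Lemma 1.** *Suppose each polygon $F$ has a phase $\alpha_F$ such that every crease between polygons $F$ and $G$ has direction $\alpha_F+\alpha_G$ modulo $\pi$. Then the torus is flat. Its lattice consists of the periods of the form $\omega$ that equals $e^{-2i\alpha_F}dz$ on positive polygons and $e^{2i\alpha_F}d\bar z$ on negative ones.*

*Proof.* The two expressions agree along each crease. Their primitives are orientation-preserving isometric charts that differ by translations. So every cone angle is a positive multiple of $2\pi$, and by Gauss–Bonnet each equals $2\pi$. ∎

Suppose a positive polygon $F$ and a negative polygon $G$ share a crease lying on a line $\ell$. Suppose both have vertices $j,k$, with $j\in\ell$. The loop that goes from $j$ to $k$ in $F$ and returns in $G$ has period

$$\pm\,2i\,e^{i(\alpha_G-\alpha_F)}\operatorname{dist}(k,\ell).\tag{1}$$

### Inflation

Triangulate the polygons of a flat pattern, possibly after adding a vertex on a crease, so as to obtain an eight-vertex simplicial triangulation $T$ with nondegenerate faces. Let $Q_v\in\mathbb C$ be the position of vertex $v$. A *lift* places $v$ at $(Q_v,\zeta_v)\in\mathbb R^3$.

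Call a vertex *split* if some line through it strictly separates its outgoing creases from its incoming ones.

*A vertex with two or four creases is split.* Indeed, the angles $\beta_1,\beta_2,\dots$ between consecutive creases have sum $2\pi$. Their alternating sum is a multiple of $2\pi$, hence zero. Two creases therefore point in opposite directions. With four creases, $\beta_1+\beta_3=\beta_2+\beta_4=\pi$. After a rotation, the outgoing creases lie on rays at angles $0$ and $\beta_1-\beta_2$, and the incoming ones on rays at angles $\beta_1$ and $\beta_4$. Each incoming angle exceeds each outgoing angle by one of the $\beta_j\in(0,\pi)$, so a separating line exists.

**Proposition 2.** *Consider a smooth family of flat patterns triangulated by $T$. Suppose that at one member $Q$:*

1. *the modulus is a submersion from the parameters of the family;*
2. *the creases form a connected graph on all eight vertices, and all vertices but at most one are split;*
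3. *some lift $(Q,\zeta)$ is embedded.*

*Then $T$ realizes the flat torus of $Q$.*

*Proof.* Let $\theta_v$ be the cone angle at $v$. We first show that, on planar configurations, the only linear relation among the $d\theta_v$ at $Q$ is $\sum d\theta_v=0$.

Each face angle is a signed difference of two edge directions, and the contributions of edges that are not creases cancel. Hence, for real numbers $c_v$,

$$\sum_v c_v\,d\theta_v=2\sum_{\text{creases }v\to w}(c_w-c_v)\operatorname{Im}\frac{dQ_w-dQ_v}{Q_w-Q_v}.$$

If this vanishes, then at every vertex $v$

$$\sum_{w}(c_w-c_v)\frac{B_{vw}}{Q_w-Q_v}=0,$$

where $B_{vw}=1$ for a crease $v\to w$, $B_{vw}=-1$ for a crease $w\to v$, and the sum runs over the creases at $v$.

At a split vertex the numbers $B_{vw}/(Q_w-Q_v)$ lie in an open half-plane. So if $c$ attains its maximum or minimum there, it takes the same value at all neighbours along creases. By connectedness both extrema are attained at the exceptional vertex (at every vertex, if there is none). Thus $c$ is constant.

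Extend the modulus $\tau$ smoothly to nearby configurations in $\mathbb R^3$ by developing the faces along a fixed spanning tree of the dual graph, as in [L, §2]. Put $\Phi=(\theta_1,\dots,\theta_7,\tau)$. By the above and hypothesis 1, the restriction of $\Phi$ to planar configurations is a submersion at $Q$.

We finish as in [L, DLST]. The implicit function theorem gives planar configurations $Q_t\to Q$ with $\Phi(Q_t,t\zeta)=\Phi(Q,0)$. Embeddedness is an open condition, so $(Q_t,\zeta)$ is embedded for small $t>0$. Its affine image $(Q_t,t\zeta)$ is then embedded, flat, and of the required modulus. ∎

### Stacking

Fix heights $\zeta$. A *terrain* is a triangulation of a fixed plane polygon, with vertices among the $Q_v$, lifted by $\zeta$. We use the following moves on terrains.

- $ij\prec kl$: replace the diagonal $ij$ of a strictly convex quadrilateral by $kl$, where the lift of $kl$ passes strictly above that of $ij$.
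- $ijk\prec l$ or $ij\prec l$: insert a vertex $l$ that lies strictly above an interior point of the face $ijk$, or of the interior edge $ij$.
- $l\prec ijk$: delete an interior vertex $l$ whose neighbours are $i,j,k$ and which lies strictly below the triangle $ijk$.

Viewing flips as stacked tetrahedra is a familiar idea; see [STT].

**Lemma 3.** *If every face of $T$ occurs in some terrain of one sequence of moves, then the lift of $T$ is embedded.*

*Proof.* Over a fixed point of the polygon, the height of the terrain never decreases. It increases strictly whenever the open simplex containing the point changes. So distinct open simplices occurring in the sequence have disjoint lifts. ∎

### Notation

We write $h_{ijk}$ for the affine function whose graph contains the lifted vertices $i,j,k$.

All circles below have their centres on the imaginary axis. A circle with centre $o$ and diameter $D$ is parametrized by $o+De^{2it}/2i$, with $t$ taken modulo $\pi$. Reflection in the axis is then $t\mapsto-t$, and the chord joining $t$ to $t'$ has direction $t+t'$.

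Let $\Gamma$ be the circle with $o=0$ and $D=1$. On $\Gamma$, the distance from the point $t''$ to the line through $t,t'$ is $|\sin(t''-t)\sin(t''-t')|$.

## 3. Tori that are not sharp rhombic

### The pattern

Choose

$$0<a<b<c<\tfrac\pi2,\qquad 2a+b+c<\pi<a+2b+c.\tag{2}$$

Place the vertices $0,4,5,7,6$ on $\Gamma$ at parameters $-a,\ a,\ b,\ c,\ \pi-c$.

The line $\ell$ through $6$ parallel to $45$ meets $\Gamma$ again at the point $n$ with parameter $a+b+c$, which lies between $6$ and $0$. The mirror image $\ell'$ of $\ell$ passes through $7$ and meets $\Gamma$ again between $4$ and $5$.

Let $\Gamma'$ be a circle through $0$ and $4$ whose centre is slightly below that of $\Gamma$. Above the chord $04$ it runs inside $\Gamma$. Let vertex $3$ be the point of $\Gamma'\cap\ell$ near $n$, and let vertex $1$ be the point of $\Gamma'\cap\ell'$ near $7$. Then $1$ lies inside the triangle $457$, and the hexagons

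$$045763,\qquad 045163,\qquad 041763\tag{3}$$

are strictly convex. The parameters $s_j$ on $\Gamma'$ satisfy $s_0+s_4\equiv0$ and $s_3-s_1\equiv a+b$. The second relation holds because the mirror image of $1$ lies on $\ell$.

The pattern, which has 7 vertices and 15 creases, is:

| positive | phase | negative | phase |
|---|---|---|---|
| 30456 | $0$ | 34576 | $a+b$ |
| 057 | $c-a$ | 056 | $b-c$ |
| 0176 | $-a-b$ | 0417 | $0$ |
| 341 | $s_1+s_4$ | 301 | $s_0+s_3$ |

The creases $63$ and $17$ have directions $a+b$ and $-a-b$. Every other crease is a chord of $\Gamma$ or $\Gamma'$. The chord rule now verifies the hypothesis of Lemma 1, so the pattern is flat.

### The modulus

Consider two loops: $5\to6$ in $30456$ and back in $34576$, and $5\to0$ in $30456$ and back in $056$. They meet only at $5$, where they cross, so they form a homology basis. By (1), the ratio of their periods is $\pm\rho e^{-i\sigma}$, where

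$$\sigma=a+c,\qquad \rho=\frac{\sin(a+b)\sin(c-a)}{\sin(b+c)\sin(a+c)}.$$

A torus that is not sharp rhombic has modulus $\rho_0e^{i\sigma}$ with

$$\tfrac\pi3<\sigma\le\tfrac\pi2,\qquad 2\cos\sigma<\rho_0<\frac1{2\cos\sigma},$$

where $1/0=\infty$. Put $c=b+\eta$ and $a=\sigma-c$. At $\eta=0$ we have

$$\rho=\cos\sigma-\sin\sigma\cot2b.$$

As $b$ runs over $(\frac{\pi-\sigma}2,\sigma)$, this increases with positive derivative from $2\cos\sigma$ to $1/(2\cos\sigma)$. So for small $\eta>0$ some $b\in(\frac{\pi-\sigma}2,\sigma-\eta)$ gives $\rho=\rho_0$ and $\partial\rho/\partial b\neq0$. The modulus is a submersion there.

Condition (2) holds, since $2a+b+c=2\sigma-\eta$ and $a+2b+c=\sigma+2b$.

### Five triangulations

Add a vertex $2$ in the interior of a crease, and triangulate the polygons as follows. The faces $013,047,057,147,167$ are common to all five cases.

| type | position of 2 | other faces | missing edges |
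|---|---|---|---|
| $T_1$ | on 34, near 3 | 034, 345, 356, 056, 016, 123, 124, 245, 257, 267, 236 | 02, 15, 37, 46 |
| $T_2$ | on 34, near 3 | 034, 346, 456, 056, 016, 123, 124, 245, 257, 267, 236 | 02, 15, 35, 37 |
| $T_3$ | on 34, near 3 | 034, 346, 456, 056, 016, 123, 124, 245, 257, 237, 367 | 02, 26, 15, 35 |
| $T_4$ | on 06, near 0 | 036, 046, 456, 025, 256, 012, 126, 134, 345, 357, 367 | 15, 23, 24, 27 |
| $T_5$ | on 36 | 023, 024, 246, 456, 056, 016, 134, 345, 357, 237, 267 | 12, 15, 25, 36 |

The crease graph is connected, and only vertex $0$ has more than four creases. To apply Proposition 2 it remains to find embedded lifts.

### The lifts

Set $\zeta_0=\zeta_6=\zeta_7=0$ and $\zeta_5=-1$. The function $h_{056}$ is negative at $4$ and $7$, and positive at $3$. The difference $h_{056}-h_{057}$ vanishes on the line $05$ and is negative at $7$, so it is positive at $4$. We can therefore choose $\zeta_4$ with

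$$h_{057}(4)<\zeta_4<h_{056}(4)<0.\tag{4}$$

Take $\varepsilon>0$ small, and then $L$ large. Let $M$ denote the sequence

$$56\prec07,\quad 05\prec47,\quad 457\prec1,\quad 47\prec01,\quad 07\prec16.$$

**Types $T_1,T_2,T_3$.** Put $(\zeta_1,\zeta_2,\zeta_3)=(\varepsilon^2,L,\varepsilon)$.

- For $T_1$, start from the terrain $\{034,345,356,567\}$ and apply $34\prec05$, $35\prec06$.
- For $T_2$ and $T_3$, start from $\{034,346,456,567\}$ and apply $34\prec06$, $46\prec05$.

In all three cases continue with

$$M,\quad 06\prec13,\quad 013\prec2,\quad 01\prec24,\quad 14\prec25.$$

For $T_1$ and $T_2$, finish with $13\prec26$, $16\prec27$, $1\prec257$. For $T_3$, finish with $16\prec37$, $13\prec27$, $1\prec257$.

**Type $T_4$.** Put $(\zeta_1,\zeta_2,\zeta_3)=(\varepsilon,\varepsilon^2,L)$. Start from $\{036,046,456,567\}$ and apply

$$\begin{gathered}46\prec05,\ \ 06\prec2,\ \ 56\prec27,\ \ 25\prec07,\ \ 05\prec47,\ \ 457\prec1,\ \ 47\prec01,\ \ 07\prec12,\\ 27\prec16,\ \ 26\prec13,\ \ 2\prec013,\ \ 01\prec34,\ \ 14\prec35,\ \ 16\prec37,\ \ 1\prec357.\end{gathered}$$

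**Type $T_5$.** Put $(\zeta_1,\zeta_2,\zeta_3)=(\varepsilon^2,\varepsilon,L)$. Start from $\{023,024,246,456,567\}$ and apply

$$\begin{gathered}24\prec06,\ \ 46\prec05,\ \ M,\ \ 06\prec12,\ \ 16\prec27,\\ 02\prec13,\ \ 12\prec37,\ \ 01\prec34,\ \ 14\prec35,\ \ 1\prec357.\end{gathered}\tag{5}$$

We check that these moves are legal. Each quadrilateral is inscribed in a polygon spanned by vertices of one hexagon in (3), or arises from such a quadrilateral by moving a corner slightly to $2$. None has three collinear corners, so all are strictly convex. The inserted and deleted vertices lie in the stated simplices by construction.

The height conditions fall into four groups.

- The vertex of height $L$ appears only on the right of $\prec$. All moves involving it hold for large $L$.
- The moves $46\prec05$ and $05\prec47$ are the inequalities (4).
- The move $34\prec05$ holds because $3$ and $4$ both lie below the plane $056$.
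- In every other move, each side has a height that is negative, zero, positive of order $\varepsilon^2$, or positive of order $\varepsilon$. In each such move the left side comes strictly earlier in this list than the right side.

In each case all sixteen faces occur in the sequence. Lemma 3 and Proposition 2 prove part 2 of Theorem A. ∎

## 4. Sharp rhombic tori

### The pattern

Choose

$$0<a<b<c<\tfrac\pi2,\qquad b+c>\tfrac\pi2,\qquad a+2b+c<\pi.\tag{6}$$

Place $0,2,5,4,6$ on $\Gamma$ at parameters $a,\ b,\ c,\ \pi-c,\ \pi-a$. Place $3$ a small fraction $\eta>0$ of the way from $2$ to the midpoint of $45$.

Let $\Gamma_1$ be the circle through $0,6,3$, with centre $o_1$ and parameters $s_j$. Let $\Gamma_2$ be the circle through $4,5,3$, with centre $o_2$ and parameters $r_j$. Define $1\in\Gamma_1$ and $7\in\Gamma_2$ by

$$s_1=s_3+b+c,\qquad r_7=r_3+b+c.$$

As $\eta\to0$, both points tend to the point of $\Gamma$ with parameter $2b+c$. By (6), this point lies between $4$ and $6$.

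Vertex $3$ is inside $\Gamma$ and between the horizontal chords $06$ and $45$. Hence $o_1-o_2=-i\kappa$ with $\kappa>0$, and

$$Q_1-Q_7=(1-e^{2i(b+c)})(o_1-o_2)=-2\kappa\sin(b+c)\,e^{i(b+c)}.$$

So $71$ is parallel to $25$. The directions of $4\to7$, $7\to1$, $1\to6$ tend to

$$\pi+2b\ <\ \pi+b+c\ <\ \pi+2b+c-a.$$

Therefore $0254716$ is a strictly convex heptagon for small $\eta$.

The pattern, which has 8 vertices and 18 creases, is:

| positive | phase | negative | phase |
|---|---|---|---|
| 16257 | $b+c$ | 025471 | $0$ |
| 3546 | $0$ | 034 | $-b-c$ |
| 024 | $a+b$ | 246 | $-a-c$ |
| 031 | $s_0+s_1$ | 163 | $s_3+s_6$ |
| 347 | $r_4+r_7$ | 357 | $r_3+r_5$ |

Every crease except $71$ is a chord of one of the three circles. The chord rule, together with $s_0+s_6\equiv r_4+r_5\equiv0$, verifies the hypothesis of Lemma 1.

The crease graph is connected, and only $3$ and $4$ have more than four creases. Vertex $4$ is split, since a line through it passing between $0$ and $2$ separates $\{0,6,7\}$ from $\{2,3,5\}$.

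### The modulus

Take the loops $2\to1$ in $16257$ and $2\to4$ in $024$, each returning in $025471$. They meet only at $2$, where they cross. By (1), the ratio of their periods is, up to sign,

$$\tau=e^{i(c-a)}\,\frac{\operatorname{dist}(4,\text{line }02)}{\operatorname{dist}(1,\text{line }25)}.$$

This expression is smooth in $(a,b,c,\eta)$, also at $\eta=0$, where it equals

$$e^{i(c-a)}\,\frac{\sin(a+c)}{\sin2b}.$$

Given $0<\sigma\le\pi/3$, choose $b\in(\frac{\pi-\sigma}4,\frac\pi4)$ and put $a=b-\sigma/2$, $c=b+\sigma/2$. Then (6) holds, and $\tau=e^{i\sigma}$ at $\eta=0$. Since $2b<\pi/2$, the map $(a,b,c)\mapsto\tau$ is a submersion there. So for small $\eta>0$, nearby parameters give exactly $\tau=e^{i\sigma}$, and the map remains a submersion. These moduli represent all sharp rhombic tori.

### The lifts

Use the fourteen faces

$$013,\ 024,\ 034,\ 136,\ 246,\ 347,\ 357,\ 356,\ 456,\ 167,\ 267,\ 257,\ 145,\ 147.$$

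Adding $025,015$ gives $T_3$, with missing edges $06,07,12,23$. Adding $012,125$ instead gives $T_4$, with missing edges $05,06,07,23$.

Put $\zeta_0=\zeta_3=\zeta_6=0$ and $\zeta_5=-1$. The function $h_{356}$ is negative at $1$ and positive at $0$. The difference $h_{356}-h_{035}$ vanishes on the line $35$ and is positive at $0$, hence also at $1$. Choose $\zeta_1$ with

$$h_{035}(1)<\zeta_1<h_{356}(1)<0.\tag{7}$$

Put $(\zeta_4,\zeta_2,\zeta_7)=(\varepsilon^2,\varepsilon,L)$, with $\varepsilon$ small and then $L$ large.

- For $T_3$, start from $\{025,015,145,147,016\}$ and apply $025\prec3$, $05\prec13$.
- For $T_4$, start from $\{012,125,145,147,016\}$ and apply $125\prec3$, $12\prec03$.

In both cases continue with

$$\begin{gathered}01\prec36,\ \ 13\prec56,\ \ 15\prec46,\ \ 56\prec34,\ \ 36\prec04,\ \ 03\prec24,\\ 04\prec26,\ \ 14\prec67,\ \ 46\prec27,\ \ 24\prec37,\ \ 34\prec57,\ \ 3\prec257.\end{gathered}$$

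The planar conditions hold because the heptagon is strictly convex and $3$ is close to $2$, inside the angle $524$. The moves $05\prec13$ and $13\prec56$ are the inequalities (7). All other height conditions follow from the size of $L$ or from orders of magnitude, as in Section 3.

Every face occurs. By Lemma 3 and Proposition 2, $T_3$ and $T_4$ realize every sharp rhombic torus. Together with Section 3, this proves part 1 of Theorem A. ∎

## 5. The two triangulations with no paper torus

The type $T_7$ is the seven-vertex torus with one face subdivided. As noted in [L], a flat vertex of degree three has a planar star. Erasing it would leave a seven-vertex paper torus, and none exists by [S, Theorem 1.1].

The type $T_6$ has vertices $a,b,c,d,p,x,y,z$ and oriented faces

$$\begin{gathered}pab,\ pbc,\ pcd,\ pda,\qquad zba,\ zdc,\\ xac,\ xcb,\ xbd,\ xdz,\ xza,\qquad yca,\ yad,\ ydb,\ ybz,\ yzc.\end{gathered}$$

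Its missing edges are $px,py,xy,pz$. The permutations $(ad)(bc)$ and $(ab)(cd)(xy)$ generate a group of automorphisms that is transitive on $\{a,b,c,d\}$.

### Reduction to general position

The hemisphere argument in the next lemma refines one in [S].

**Lemma 4.** *If $T_6$ carries a paper torus, then it has an embedded configuration with no four vertices coplanar such that:*

- **(H)** *no vertex lies in the convex hull of its neighbours;*
- **(C)** *at no vertex do the incident faces bound a convex cone.*

*Proof.* In the paper torus, the link of a vertex $v$ is a spherical polygon of length $2\pi$. We claim that it lies in an open hemisphere.

Otherwise $0$ is a positive combination of a minimal set of $k\in\{2,3,4\}$ edge directions at $v$. Taken in link order, the terms of this combination are the sides of a closed $k$-gon. The sum of its exterior angles is at most the length of the link.

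If $k=4$, the quadrilateral is skew, so this sum exceeds $2\pi$, which is impossible.

If $k=3$, the link must be a great circle. Then $v$ and its neighbours are coplanar. They span a copy of $K_5$, contradicting embeddedness.

If $k=2$, the link consists of two great semicircles. So $v$ lies on a segment between two neighbours $w,w'$, and its other neighbours lie in two half-planes bounded by the line $ww'$. The pair $ww'$ is not an edge, so $w,w'\in\{p,x,y,z\}$. At least three of $a,b,c,d$ differ from $v$, and two of these lie in the same open half-plane. Both are joined to $w,v,w'$. Adding a point in the opposite half-plane gives a planar drawing of $K_{3,3}$, which is impossible.

So each link lies inside an open cap of some radius $r<\pi/2$. A convex spherical polygon in such a cap has length at most $2\pi\sin r<2\pi$. Any sufficiently small generic perturbation is therefore embedded and satisfies (H) and (C). ∎

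We now show that no configuration as in Lemma 4 exists.

### Sign walks

Represent a point $q\in\mathbb R^3$ by any positive multiple of $(q,1)\in\mathbb R^4$. For $w\in\{p,x,y,z\}$ write

$$w=w_aa+w_bb+w_cc+w_dd,\qquad N(w)=\{v:w_v<0\}.$$

Let $E(w)$ be the set of pairs $uv\subset\{a,b,c,d\}$ such that $wuv$ is a face:

$$\begin{aligned}E(p)&=\{ab,bc,cd,ad\},& E(x)&=\{ac,bc,bd\},\\ E(z)&=\{ab,cd\},& E(y)&=\{ac,ad,bd\}.\end{aligned}$$

By (H), $N(w)$ has one or two elements. Also $N(w)\notin E(w)$, since otherwise the complementary edge would pierce a face.

Let $t$ increase from $0$ to $\infty$. The set of negative coordinates of $w-tw'$ moves from $N(w)$ to the complement of $N(w')$. Call this the *difference walk* of $(w,w')$. The *sum walk*, defined by $w+tw'$, moves from $N(w)$ to $N(w')$. In either walk the coordinates change sign one at a time, and each at most once.

At a step of a walk, one coordinate vanishes. Moving negative terms to the other side then gives an equality between two positive combinations, that is, an intersection of two simplices. This yields three rules.

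- **(R1)** A difference walk has no step between a pair in $E(w)$ and a triple. It also has no step between a pair whose complement is in $E(w')$ and a singleton. Either step would make a face meet an edge with which it shares no vertex.
- **(R2)** The difference walk of $(x,z)$ never reaches $abcd$, by (H) at $z$.
- **(R3)** The sum walk of $(x,z)$ never reaches a triple, by (H). It has no step between a pair and either singleton $a$ or $d$, because $xza$ and $xzd$ are faces.

### Step 1: $N(x)\in\{ab,cd,ad\}$

If $N(p)$ were $ac$ or $bd$, the faces at $p$ would bound a convex cone. So $N(p)$ is a singleton.

Suppose $N(x)$ is also a singleton. The difference walk of $(x,p)$ then runs from a singleton to a triple. Hence it contains three consecutive sets consisting of a singleton, a pair $S$, and a triple. By (R1), the complement of $S$ is not in $E(p)$, so $S$ is $ac$ or $bd$. Both belong to $E(x)$, contradicting (R1).

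Thus $N(x)\in\{ab,cd,ad\}$, and by symmetry $N(y)\in\{ab,cd,bc\}$.

### Step 2: the case $N(x)=cd$

Put $r_v=z_v/x_v$. We claim that

$$r_d<r_c<\min(r_a,r_b)<0<\max(r_a,r_b).\tag{8}$$

In particular, $N(z)$ is $a$ or $b$.

The difference walk of $(x,z)$ changes the coordinates with $r_v>0$, in decreasing order of $r_v$. The sum walk changes those with $r_v<0$, in increasing order. Both walks move, because $N(z)\ne ab,cd$.

By (R3), the sum walk begins $cd\to c$, so $r_d$ is the smallest ratio. By (R1), the difference walk begins by adding $a$ or $b$.

We next show that $r_a>r_c$. This is clear if $a$ is added first. If $b$ is added first, (R1) and (R2) force the walk to stop at $bcd$, so $N(z)=a$. By (R3), the sum walk is then $cd,c,\emptyset,a$, and again $r_c<r_a$.

Rescale the basis so that $x=a+b-c-d$. The space of directions at $x$ is $\mathbb R^4/\langle x\rangle$. In it, $a,c,b,d$ span a convex cone with facets $ac,cb,bd,da$. Inward linear functionals for these facets take at $z$ the values

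$$r_b-r_d,\qquad r_a-r_d,\qquad r_a-r_c,\qquad r_b-r_c.$$

The first three are positive. If the fourth were negative, the five faces at $x$ would bound a convex cone, contrary to (C). So $r_a$ and $r_b$ are the two largest ratios. One of them is positive, and by (R2) they are not both positive. This proves (8).

### Step 3: the signs are forced

If $N(x)=ad$, then by (R3) the sum walk of $(x,z)$ cannot move, so $N(z)=ad$. Symmetrically, $N(y)=bc$ forces $N(z)=bc$. These cannot both occur, so at least one of $N(x),N(y)$ is $ab$ or $cd$.

By Step 2 and symmetry, $N(z)$ is then a singleton. It follows that both $N(x)$ and $N(y)$ lie in $\{ab,cd\}$.

Applying an automorphism and rescaling, assume $z=-a+b+c+d$. By the symmetric versions of Step 2, either $N(x)=ab$ or $N(y)=ab$ would give $N(z)\in\{c,d\}$. Hence $N(x)=N(y)=cd$. Now (8) and its image under $(ab)(cd)(xy)$ give

$$|x_d|<|x_c|,\qquad |y_c|<|y_d|<y_a.\tag{9}$$

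### Step 4: the contradiction

The difference walk of $(x,y)$ goes from $cd$ to $ab$ in four steps, at the times $t_v=x_v/y_v$. By (9), $t_d<t_c$, so the set after two steps is not $ad$. By (R1), it is not $ac$, $bc$ or $bd$. It is therefore $\emptyset$ or $abcd$.

*Suppose it is $\emptyset$.* Work modulo $b$, and let $K$ be the cone spanned by $x,c,d$. It contains $a$ in its interior. Since $t_a>t_c,t_d$, the vector $x-t_ay$ is a positive combination of $c$ and $d$, so $y\notin K$. By (9), the vector $y+|y_d|z$ is a positive combination of $a$ and $c$, so it lies in the interior of $K$.

Hence $y+sz\in\partial K$ for some $0<s<|y_d|$. Its $a$-coordinate $y_a-s$ is positive, so it lies on the facet $xc$ or $xd$. Thus the face $byz$ shares a direction at $b$ with the face $bxc$ or $bxd$. This contradicts embeddedness.

*Suppose it is $abcd$.* Work modulo $a$, and let $K$ be spanned by $y,c,d$. It contains $b$ in its interior. Since $t_b<t_c,t_d$, we have $x\notin K$. By (9), $x+|x_c|z$ is a positive combination of $b$ and $d$, so it lies in the interior of $K$.

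The $b$-coordinate of $x+sz$ is positive for all $s\ge 0$. As before, the face $axz$ shares a direction at $a$ with $ayc$ or $ayd$, a contradiction.

This proves part 3 and completes the proof of Theorem A. ∎

## 6. A square torus in closed form

On $\mathbb R^2\times\mathbb R^3$ use the quadratic form $q(u,f)=|u|^2-|f|^2$, with bilinear form $\langle\cdot,\cdot\rangle$. We record a vertex as $X=(u,f)$, where $u$ is its position in the unfolded plane and $f$ is its position in space. An edge is mapped isometrically exactly when it is null for $q$.

**Lemma 5.** *Let $Y_j$, $j\in\mathbb Z/5$, satisfy $q(Y_{j+1}-Y_j)=0$. Define*

$$g_j=q(Y_{j+1}-Y_{j-1}),\qquad G=\prod_j g_j,$$

$$C_j=g_{j-2}\,g_{j+2}\bigl(g_{j-2}g_{j+2}-g_{j+1}g_{j+2}-g_{j-1}g_{j-2}+g_j(g_{j-1}+g_{j+1})\bigr),\qquad C=\sum_j C_j.$$

*Define $n$ by $\langle n,Y\rangle=\det(Y_1-Y_0,\dots,Y_4-Y_0,Y)$ for all $Y$. If $G\ge0$ and $C\ne0$, then both points*

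$$X=\frac1C\Bigl(\sum_jC_jY_j\pm4\sqrt G\;n\Bigr)\tag{10}$$

*satisfy $q(X-Y_j)=0$ for all $j$.*

*Proof.* Let $D$ be the matrix with entries $q(Y_j-Y_k)$. Expansion gives $\det D=2G$ and

$$\sum_kD_{jk}C_k=g_{j+1}C_{j+2}+g_{j-1}C_{j-2}=2G.$$

Hence the point $m=\sum C_jY_j/C$ satisfies $q(m-Y_j)=G/C$ for every $j$.

These polynomial identities also show that $C$ is the sum of the cofactors of $D$. By the Cayley–Menger formula, the Gram determinant of the four vectors $Y_j-Y_0$ is $C/16$. Since $q$ has determinant $-1$, we get $q(n)=-C/16$. Finally, $n$ is orthogonal to $m-Y_j$, so $q(X-Y_j)=G/C-G/C=0$. ∎

### The configuration

The type $T_5$ consists of the triangle $047$ and the stars of the three pairwise non-adjacent vertices $1,2,5$, each of degree five. This lets us apply Lemma 5 three times independently.

Take the square lattice generated by $e=(10,0)$ and $e'=(0,10)$, acting on the $u$-coordinates. With $\delta=5\cdot10^{-6}$, take the exact values

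$$u_0=(0,0),\quad u_4=(2.8,\,0.7),\quad u_7=(5-\delta,\,-4.25),$$
$$u_3=(-3.1,\,1.1),\quad u_6=(-1.245,\,5+\delta).$$

Put $f_j=(u_j,0)$ for $j=0,4,7$. Let $f_3$ be the point above the horizontal plane whose distances from $f_0,f_4,f_7$ are

$$|u_3|,\qquad |u_3-u_4+e|,\qquad |u_3-u_7+e-e'|.$$

Let $f_6$ be the point below that plane whose distances from $f_0,f_4,f_7$ are

$$|u_6-e'|,\qquad |u_6-u_4|,\qquad |u_6-u_7+e-e'|.$$

Each of $f_3,f_6$ has rational horizontal coordinates and a height whose square is rational.

By construction the following three pentagons have null sides. Define $X_1,X_2,X_5$ from them by (10), choosing the sign according to the height of $f$.

| vertex | pentagon | $g_j$ in this order (rounded) | choice |
|---|---|---|---|
| 1 | $X_0,\ X_3,\ X_4-e,\ X_7-e,\ X_6-e'$ | 26.95424, 44, 7, 33.0999, 0.0001 | higher |
| 2 | $X_0,\ X_4,\ X_6,\ X_7-e+e',\ X_3$ | 18, 0.0001, 57.0001, 4.95434, 15.0001 | lower |
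| 5 | $X_4,\ X_3+e,\ X_7+e',\ X_0+e',\ X_6$ | 67.85434, 1, 116, 24.8999, 86 | higher |

The three values of $C$ are approximately $1.2314\cdot10^6$, $2.2857\cdot10^5$ and $4.4402\cdot10^7$. The whole definition uses five square roots. Evaluating it gives, to within $10^{-5}$:

| $j$ | $u_j$ | $f_j$ |
|---|---|---|
| 1 | $(-4.99800,\ -3.15091)$ | $(4.99557,\ -3.15377,\ 0.07914)$ |
| 2 | $(-1.13871,\ 2.72680)$ | $(0.27743,\ -2.93775,\ -0.15735)$ |
| 3 | as above | $(0.95195,\ -2.25064,\ 2.20191)$ |
| 5 | $(3.57850,\ 5.00050)$ | $(5.50895,\ -2.72839,\ -0.08974)$ |
| 6 | as above | $(1.25271,\ -4.99091,\ -0.26734)$ |

### Proof of Theorem B

All 24 length equations hold exactly, by the construction and Lemma 5. The decimal values are needed only for strict inequalities.

In the $u$-plane, each pentagon runs counterclockwise and is star-shaped about its new vertex. The triangle $074$ is also counterclockwise. The sides of these four polygons are paired by lattice translations, and their areas sum to $100$. So the induced map from $T_5$ to $\mathbb R^2/10\mathbb Z^2$ preserves orientation on each face and has degree one. It is therefore a triangulation of the square torus, and $u\mapsto f$ is isometric on every face.

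For embeddedness, apply the shear $(x,y,z)\mapsto(x-z,y,z)$ and use the sequence (5), with the same initial terrain. In projection, the hexagon $045762$ is convex and the triangle $023$ is attached outside it, so the initial faces do form a terrain.

In each of the fourteen moves, the two projected simplices meet at a point whose barycentric coordinates in both simplices exceed $0.07$. The vertical gaps at these points, in order and to within $10^{-3}$, are

$$\begin{gathered}0.005,\ \ 0.049,\ \ 0.153,\ \ 0.064,\ \ 0.108,\ \ 0.070,\ \ 0.004,\\ 0.026,\ \ 0.005,\ \ 1.778,\ \ 1.545,\ \ 0.975,\ \ 0.160,\ \ 0.026.\end{gathered}$$

All are positive, so the configuration is embedded by Lemma 3. ∎

## References

[BZ] Yu. D. Burago and V. A. Zalgaller, *Isometric piecewise-linear embeddings of two-dimensional manifolds with a polyhedral metric into $\mathbb R^3$*, Algebra i Analiz 7(3) (1995), 76–95.

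[DLST] P. G. Doyle, F. Lander, R. E. Schwartz and S. Trettel, *A universal 8-vertex origami torus triangulation*, arXiv:2611.21909.

[DS] P. Doyle and R. E. Schwartz, *Collapsibility and near universality for vertex minimal paper tori*, arXiv:2510.12623.

[HLZ] S. Hougardy, F. H. Lutz and M. Zelke, *Polyhedral tori with minimal coordinates*, arXiv:0709.2794.

[L] F. Lander, *The two most symmetric flat tori as eight-vertex paper tori*, arXiv:2609.10703.

[LT] F. Lazarus and F. Tallerie, *A universal triangulation for flat tori*, Discrete Comput. Geom. 71 (2024), 278–307.

[S] R. E. Schwartz, *Vertex-minimal paper tori*, arXiv:2507.14998.

[SL] T. Sulanke and F. H. Lutz, *Isomorphism-free lexicographic enumeration of triangulated surfaces and 3-manifolds*, European J. Combin. 30 (2009), 1965–1979.

[STT] D. D. Sleator, R. E. Tarjan and W. P. Thurston, *Rotation distance, triangulations, and hyperbolic geometry*, J. Amer. Math. Soc. 1 (1988), 647–681.
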